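\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Unimodality of bounded coloured partitions]{On the unimodality of bounded partitions of Capparelli, Meurman and Primc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Sylvester's unimodality theorem to the vacuum partitions of Capparelli, Meurman, Primc and Primc, in every rank and at every level. The inequalities hold in the sense of Schur positivity, and they remain true when the level is replaced by any one Greene invariant. Unimodality for the bounded partitions of Capparelli and of Primc follows.
\end{abstract}

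\maketitle

\section{Introduction and statement of results}

\subsection{Historical background}
A polynomial $\sum_n a_nq^n$ with non-negative coefficients is \emph{symmetric and unimodal about $e/2$} if $a_n=a_{e-n}$ for all $n$, and $a_{n-1}\leq a_n$ whenever $n\leq e/2$. The basic example was stated by Cayley and proved by Sylvester \cite{Sylvester}.

\begin{theorem}[Sylvester]
\label{th:sylvester}
The generating function for partitions into $\ell$ parts, each at most $N$, is symmetric and unimodal about $\ell(N+1)/2$.
\end{theorem}

Sylvester's argument is now usually phrased in terms of representations of $SL_2$, see \cite{Proctor}. O'Hara \cite{OHara} found a combinatorial proof, and Kirillov \cite{Kirillov} related it to rigged configurations. O'Hara sorts partitions according to the maximum of $f_m+f_{m+1}$, where $f_m$ is the number of parts equal to $m$. Her proof therefore also applies to the partitions with $f_m+f_{m+1}\leq k$ for all $m$, which occur in Gordon's generalisation of the Rogers--Ramanujan identities.

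Affine Lie algebras have since produced many coloured analogues of Gordon's conditions. We show that Theorem~\ref{th:sylvester} survives for an infinite family of them, which we now describe.

\subsection{The partitions of Capparelli and Primc}
Consider positive integers in the colours $a,b,c,d$, ordered by
$$1_a<1_b<1_c<1_d<2_a<2_b<\cdots,$$
and the two matrices
$$
C=\bordermatrix{ & a & c & d \cr a & 2 & 2 & 2 \cr c & 1 & 1 & 2 \cr d & 0 & 1 & 2},
\qquad
P=\bordermatrix{ & a & b & c & d \cr a & 2&1&2&2 \cr b &1&0&1&1 \cr c &0&1&0&2 \cr d&0&1&0&2}.
$$
A \emph{Capparelli partition} is a non-increasing sequence of integers coloured $a$, $c$ or $d$, in which $m_x$ may be followed by $m'_y$ only if $m-m'\geq C(x,y)$. \emph{Primc partitions} \cite{Primc} are defined likewise, with four colours and the matrix $P$. The substitutions
$$m_a\mapsto 3m-1,\qquad m_c\mapsto 3m,\qquad m_d\mapsto 3m+1$$
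turn the former into the partitions of Capparelli's identity \cite{Capparelli}. The coloured form goes back to Alladi, Andrews and Gordon \cite{AAG}, and the normalisation above is that of Dousse \cite{Dousse}.

Let $G^C_N(q;a,c,d)$ and $G^P_N(q;a,b,c,d)$ be the generating functions of the two families, with all parts at most $N$. Each colour variable records the number of parts of that colour. We shall need the following relation.

\begin{theorem}[Dousse \cite{Dousse}]
\label{th:dousse}
For $N\geq 1$,
$$G^P_N(q;a,c,c,d)=G^C_N(q;a,c,d)\prod_{m=1}^N\frac{1}{1-cq^m}.$$
\end{theorem}

\subsection{The partitions of Capparelli, Meurman, Primc and Primc}
Fix $r\geq 1$. From now on, a \emph{part} is a symbol $m_{ij}$, with \emph{size} $m\geq 1$ and \emph{colour} $(i,j)$, where $1\leq i\leq j\leq r$. A \emph{partition} is a finite multiset of parts, and its \emph{weight} is the sum of their sizes. Its \emph{content} is the vector $\gamma\in\Z^r$ obtained by adding $e_i+e_j$ for each part of colour $(i,j)$, where $e_1,\dots,e_r$ is the standard basis. A partition of content $\gamma$ thus has $|\gamma|/2$ parts, where $|\gamma|=\gamma_1+\cdots+\gamma_r$.

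We attach an interval to each part by
\begin{equation}
\label{eq:intervals}
I(m_{ij})=
\begin{cases}
[r\alpha+i,\ r\alpha+j] & \text{if } m=2\alpha+1,\\
[r\alpha+j,\ r(\alpha+1)+i] & \text{if } m=2\alpha+2.
\end{cases}
\end{equation}
This is a bijection from the parts to the intervals $[p,p']$ with integer endpoints $1\leq p\leq p'\leq p+r$. Two parts are \emph{nested} if one of their intervals contains the other. In particular, equal parts are nested. A \emph{chain} is a partition whose parts are pairwise nested, and an \emph{antichain} is one in which no two parts are nested.

For $h\geq 1$, the \emph{Greene invariant} $w_h(\lambda)$ is the largest number of parts of $\lambda$, counted with multiplicity, that can be distributed among $h$ chains.

Arrange the intervals in $r+1$ rows according to their length. The condition $w_1(\lambda)\leq k$ then says that the frequencies along every downward path add up to at most $k$. This is the admissibility condition of Capparelli, Meurman, Primc and Primc \cite{CMPP}. For $r=1$ it is Gordon's condition, and for $r=2$ it is that of Meurman and Primc \cite{MP}. For $r=2n$, these partitions index a basis of the vacuum module of level $k$ for $C_n^{(1)}$ \cite{PS,PT}.

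\subsection{Statement of results}
Fix $r,h,N\geq 1$ and $k\geq 0$. Let $A(\gamma;n)$ denote the number of partitions $\lambda$ of weight $n$ and content $\gamma$ such that all parts have size at most $N$ and $w_h(\lambda)=k$. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $\ell\geq 0$. For every $\gamma$ with $|\gamma|=2\ell$, the polynomial $\sum_n A(\gamma;n)q^n$ is symmetric and unimodal about $\ell(N+1)/2$. Moreover, for $n\leq \ell(N+1)/2$,
\begin{equation}
\label{eq:schur}
\sum_{|\gamma|=2\ell}\big(A(\gamma;n)-A(\gamma;n-1)\big)\,z_1^{\gamma_1}\cdots z_r^{\gamma_r}
\end{equation}
is a linear combination of Schur polynomials with non-negative integer coefficients.
\end{theorem}

The centre depends only on $\ell$ and $N$. We may therefore sum over $\gamma$, or replace $w_h(\lambda)=k$ by $w_h(\lambda)\leq k$. Taking $h=1$ gives the result for the partitions of \cite{CMPP} described above. Taking also $r=2$ and $w_1\leq 1$ leads to the following statement.

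\begin{corollary}
\label{cor:cap}
Let $N\geq 1$, $\ell\geq 0$ and $s\in\Z$. Consider the Capparelli partitions into $\ell$ parts, each at most $N$, in which the number of parts coloured $a$ minus the number coloured $d$ equals $s$. Their generating function is symmetric and unimodal about $\ell(N+1)/2$. The same is true for Primc partitions.
\end{corollary}

For example, when $N=3$, $\ell=2$ and $s=0$, the Capparelli partitions give
$$q^2+2q^3+4q^4+2q^5+q^6.$$

To our knowledge, Theorem~\ref{th:main} is new in this generality. It answers a natural question rather than a conjecture that we have seen in print. The harder question behind it, for orthogonal Lie algebras, is not settled here, see Section~\ref{sec:discussion}.

The proof realises our partitions as the leading monomials of a representation of $GL_r\times SL_2$. When $h=1$ and the parts are unbounded, the corresponding monomial bases are known from vertex operator theory \cite{BPT,PT}. Our use of minors of Hankel matrices follows Conca \cite{Conca}, who treated $r=1$. The use of min--max theorems for posets to control initial ideals of secant ideals and symbolic powers is due to Sturmfels and Sullivant \cite{SS,Sullivant}.

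\medskip
Section~\ref{sec:leading} determines the leading monomials. Section~\ref{sec:proof} deduces Theorem~\ref{th:main}, and Section~\ref{sec:cap} deduces Corollary~\ref{cor:cap}. Section~\ref{sec:discussion} explains the link with arc algebras and the limits of the method.

\section{A space of polynomials and its leading terms}
\label{sec:leading}

Let $E$ be the space of $N$-tuples $(X(1),\dots,X(N))$ of complex symmetric $r\times r$ matrices. Let $R$ be the ring of polynomials in the entries $x_{ij}(m)=x_{ji}(m)$ of these matrices. We identify the variable $x_{ij}(m)$ with the part $m_{ij}$. The monomials of $R$ are then the $x^\lambda$, where $\lambda$ is a partition with parts of size at most $N$. We write $R(\gamma;n)$ for the span of those of content $\gamma$ and weight $n$.

Let $Y\subset E$ be the set of points
$$
y(u,v,t)=\big(v^{N-m}t^{m-1}\,uu^{T}\big)_{1\leq m\leq N},\qquad u\in\C^r,\quad v,t\in\C.
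$$
Define $F_{h,k}\subset R$ to be the space of all $f$ such that, for every $X\in E$ and all $y_1,\dots,y_h\in Y$, the polynomial
$$f(X+s_1y_1+\cdots+s_hy_h)$$
has total degree at most $k$ in $s_1,\dots,s_h$. We set $F_{h,-1}=0$. If $\partial_y$ is the derivative in the direction $y$, then $f\in F_{h,k}$ if and only if
\begin{equation}
\label{eq:derivatives}
\partial_{y_1}^{k_1}\cdots\partial_{y_h}^{k_h}f=0
\quad\text{for all } y_1,\dots,y_h\in Y \text{ and } k_1+\cdots+k_h=k+1.
\end{equation}

This section is devoted to the following theorem.

\begin{theorem}
\label{th:dimension}
The dimension of $F_{h,k}\cap R(\gamma;n)$ equals the number of partitions $\lambda$ of content $\gamma$ and weight $n$, with parts of size at most $N$, such that $w_h(\lambda)\leq k$.
\end{theorem}

We compare monomials by means of
$$
\nu(\lambda)=\Big(\sum (p^2+p'^2),\ \sum pp'\Big)\in\Z^2,
$$
where both sums run over the intervals $[p,p']$ of the parts of $\lambda$, and $\Z^2$ is ordered lexicographically. The function $\nu$ is additive under union of partitions.

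Write every positive integer as $p=r\alpha(p)+i(p)$ with $1\leq i(p)\leq r$. The \emph{type} of a finite multiset $M$ of positive integers is the pair
$$\Big(\sum_{p\in M}e_{i(p)},\ \sum_{p\in M}\alpha(p)\Big).$$
We call $M$ \emph{balanced} if any two of its elements differ by at most $r$. By \eqref{eq:intervals}, the multiset of endpoints of a partition with $\ell$ parts, content $\gamma$ and weight $n$ has type $(\gamma,n-\ell)$.

\begin{lemma}
\label{lem:balanced}
A balanced multiset is the unique minimiser of $\sum_{p\in M}p^2$ among the multisets of its type.
\end{lemma}

\begin{proof}
If $p'-p>r$, then replacing $p,p'$ by $p+r,p'-r$ preserves the type and strictly decreases the sum of squares. Hence every minimiser is balanced. It remains to show that two balanced multisets $M,M'$ of the same type coincide.

Match their elements in increasing order inside each residue class modulo $r$, and denote this bijection by $\phi:M\to M'$. The two multisets have the same sum. So if $M\neq M'$, there are $p,p'\in M$ with $\phi(p)\geq p+r$ and $\phi(p')\leq p'-r$. Then
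$$r\geq \phi(p)-\phi(p')\geq p-p'+2r\geq r.$$
Equality holds throughout, so $p'=p+r$ and $\phi(p')<\phi(p)$. This is impossible, because $p$ and $p'$ lie in the same residue class.
\end{proof}

\begin{lemma}
\label{lem:chain}
Let $\kappa$ be a chain, and let $\mu\neq\kappa$ be a partition with the same content and weight. Then $\nu(\mu)>\nu(\kappa)$.
\end{lemma}

\begin{proof}
The multiset $M$ of endpoints of $\kappa$ lies in the outermost interval of $\kappa$, so it is balanced. If $\mu$ has a different multiset of endpoints, Lemma~\ref{lem:balanced} shows that the first coordinate of $\nu(\mu)$ is larger than that of $\nu(\kappa)$.

Otherwise, $\kappa$ and $\mu$ are two ways of splitting $M$ into pairs, and the first coordinates agree. Suppose that a splitting contains two intervals $[p_1,p_1']$ and $[p_2,p_2']$ which are not nested, say with $p_1<p_2$ and $p_1'<p_2'$. Replacing them by the pairs $\{p_1,p_2'\}$ and $\{p_2,p_1'\}$ decreases the sum of products by $(p_2-p_1)(p_2'-p_1')>0$. Hence a splitting which minimises this sum is a chain. Only one splitting of $M$ is a chain: its outermost interval must be $[\min M,\max M]$, and we conclude by induction. So $\kappa$ is the unique minimiser of the second coordinate.
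\end{proof}

We can now show which monomials are excluded as leading terms.

\begin{lemma}
\label{lem:upper}
Let $0\neq f\in F_{h,k}$, and let $x^\lambda$ be a monomial of $f$ for which $\nu(\lambda)$ is maximal. Then $w_h(\lambda)\leq k$.
\end{lemma}

\begin{proof}
Suppose not. Then $\lambda$ is the union of a partition $\rho$ and of chains $\kappa_1,\dots,\kappa_h$, possibly empty, whose numbers of parts satisfy $k_1+\cdots+k_h=k+1$. Let $\kappa$ be the union of these chains.

For $y=y(u,1,t)$ we have
$$
\partial_y=\sum_{m=1}^N\ \sum_{i\leq j}u_iu_j\,t^{m-1}\frac{\partial}{\partial x_{ij}(m)}.
$$
If $\kappa_e$ has content $\gamma$ and weight $n$, the coefficient of $u^\gamma t^{n-k_e}$ in $\partial_y^{k_e}$ is an operator
$$D_e=\sum_\mu c_\mu\,\partial^\mu,\qquad c_\mu>0.$$
Here $\mu$ runs over the partitions of content $\gamma$ and weight $n$ with parts of size at most $N$, and $\partial^\mu$ is the corresponding product of partial derivatives. The points $y_1,\dots,y_h$ in \eqref{eq:derivatives} vary independently, so extracting coefficients gives $D_1\cdots D_hf=0$.

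By Lemma~\ref{lem:chain} and the additivity of $\nu$,
$$D_1\cdots D_h=c\,\partial^\kappa+\sum_{\nu(\mu)>\nu(\kappa)}c'_\mu\,\partial^\mu,\qquad c>0.$$
Consider the coefficient of $x^\rho$ in $D_1\cdots D_hf$. A term $\partial^\mu$ with $\nu(\mu)>\nu(\kappa)$ contributes nothing, because $x^\mu x^\rho$ does not occur in $f$, by the maximality of $\nu(\lambda)$. The first term contributes a positive multiple of the coefficient of $x^\lambda$ in $f$. This is non-zero, a contradiction.
\end{proof}

For the converse, we use the following min--max theorem.

\begin{theorem}[Greene \cite{Greene}]
\label{th:greene}
In a finite poset, the maximal size of a union of $h$ chains equals the minimum of $\sum_e\min(h,|\pi_e|)$ over all decompositions of the poset into disjoint antichains $\pi_1,\pi_2,\dots$.
\end{theorem}

\begin{lemma}
\label{lem:lower}
Let $\lambda$ be a partition with parts of size at most $N$ and $w_h(\lambda)\leq k$. Then $F_{h,k}$ contains a polynomial
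$$f_\lambda=x^\lambda+\sum_{\nu(\mu)<\nu(\lambda)}c_\mu x^\mu$$
whose monomials all have the same content and weight.
\end{lemma}

\begin{proof}
First let $\pi$ be an antichain with $g$ parts, all of size at most $N$. Its intervals can be written $[p_1,p_1'],\dots,[p_g,p_g']$, with $p_1<\cdots<p_g$ and $p_1'<\cdots<p_g'$. Put
$$
H_{p,p'}=x_{i(p)\,i(p')}\big(\alpha(p)+\alpha(p')+1\big),
\qquad
\Delta_\pi=\det\big(H_{p_e,\,p'_{e'}}\big)_{1\leq e,e'\leq g}.
$$
Every entry has size at most $\alpha(p_g)+\alpha(p_g')+1$, which is the size of a part of $\pi$. Hence $\Delta_\pi\in R$. All terms of the determinant have the same content and weight, and the diagonal term is $x^\pi$.

The interval of the variable $H_{p,p'}$ has as endpoints the balanced multiset of the same type as $\{p,p'\}$. By Lemma~\ref{lem:balanced}, the first coordinate of $\nu(H_{p,p'})$ is at most $p^2+p'^2$. In case of equality its endpoints are $p$ and $p'$, so the second coordinate is $pp'$.

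Now take the term of $\Delta_\pi$ indexed by a permutation $\sigma\neq\mathrm{id}$. Its first coordinate is at most that of $x^\pi$. If the two are equal, its second coordinate is
$$\sum_e p_ep'_{\sigma(e)}<\sum_e p_ep'_e,$$
by the rearrangement inequality. Thus all terms other than $x^\pi$ have a smaller value of $\nu$.

At a point $y(u,v,t)$ with $v\neq 0$, the entry $H_{p,p'}$ takes the value
$$v^{N-1}\cdot u_{i(p)}(t/v)^{\alpha(p)}\cdot u_{i(p')}(t/v)^{\alpha(p')}.$$
So the matrix defining $\Delta_\pi$ has rank at most one there, and on all of $Y$ by continuity. It follows that $\Delta_\pi(X+s_1y_1+\cdots+s_hy_h)$ has degree at most one in each $s_e$. Its total degree is therefore at most $\min(h,g)$.

Finally, order the parts of $\lambda$ by inclusion of intervals, with copies of the same part ordered linearly. Theorem~\ref{th:greene} decomposes $\lambda$ into antichains $\pi_1,\pi_2,\dots$, with $g_1,g_2,\dots$ parts, such that
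$$\sum_e\min(h,g_e)=w_h(\lambda)\leq k.$$
The product $f_\lambda=\prod_e\Delta_{\pi_e}$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dimension}]
Let $\mathcal{S}$ be the set of partitions in the statement. The polynomials $f_\lambda$ with $\lambda\in\mathcal{S}$ lie in $F_{h,k}\cap R(\gamma;n)$, and they are linearly independent by triangularity. On the other hand, Lemma~\ref{lem:upper} shows that an element of this space vanishes as soon as its coefficients on the $x^\lambda$, $\lambda\in\mathcal{S}$, vanish. The dimension is therefore $|\mathcal{S}|$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} using representations}
\label{sec:proof}

Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\C^2$. We identify $E$ with $S^2\C^r\otimes S^{N-1}\C^2$ through
$$
(X(1),\dots,X(N))\longmapsto\sum_{m=1}^N X(m)\otimes\binom{N-1}{m-1}\varepsilon_1^{N-m}\varepsilon_2^{m-1}.
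$$
Then $y(u,v,t)$ becomes $uu^T\otimes(v\varepsilon_1+t\varepsilon_2)^{N-1}$. The group $G=GL_r\times SL_2$ acts linearly on $E$ and preserves $Y$. Hence every $F_{h,k}$ is a $G$-submodule of $R$.

The element $\big(\mathrm{diag}(z_1^{-1},\dots,z_r^{-1}),\mathrm{diag}(\tau,\tau^{-1})\big)$ multiplies $x_{ij}(m)$ by $z_iz_j\tau^{2m-N-1}$. When $|\gamma|=2\ell$, it therefore acts on $R(\gamma;n)$ by the scalar
$$z_1^{\gamma_1}\cdots z_r^{\gamma_r}\,\tau^{2n-\ell(N+1)}.$$
So the spaces $R(\gamma;n)$ are the weight spaces of $R$, and each $F_{h,k}$ is the direct sum of its intersections with them.

Let $V$ be the component of degree $\ell$ of $F_{h,k}/F_{h,k-1}$. It is a finite-dimensional $G$-module. By Theorem~\ref{th:dimension}, the trace of the above element on $V$ is
\begin{equation}
\label{eq:character}
\sum_{|\gamma|=2\ell}\ \sum_n A(\gamma;n)\,z_1^{\gamma_1}\cdots z_r^{\gamma_r}\,\tau^{2n-\ell(N+1)}.
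\end{equation}

By complete reducibility, $V=\bigoplus_{j\geq 0}M_j\otimes S^j\C^2$, where each $M_j$ is the dual of a polynomial representation of $GL_r$. The trace $\chi_j(z)$ of $\mathrm{diag}(z_1^{-1},\dots,z_r^{-1})$ on $M_j$ is thus a sum of Schur polynomials. Consequently \eqref{eq:character} equals
$$\sum_{j\geq 0}\chi_j(z)\big(\tau^{-j}+\tau^{-j+2}+\cdots+\tau^{j}\big).$$
This is invariant under $\tau\mapsto\tau^{-1}$, which gives the symmetry. For $n\leq\ell(N+1)/2$, comparing coefficients shows that \eqref{eq:schur} equals $\chi_{\ell(N+1)-2n}(z)$. Schur polynomials have non-negative coefficients, so $A(\gamma;n-1)\leq A(\gamma;n)$ for each $\gamma$. This proves Theorem~\ref{th:main}. \qed

\section{Proof of Corollary~\ref{cor:cap}}
\label{sec:cap}

Take $r=2$ and write $a=(1,1)$, $c=(1,2)$, $d=(2,2)$. The intervals of the smallest parts are
$$
\begin{array}{c|ccc}
m & a & c & d\\ \hline
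1 & [1,1] & [1,2] & [2,2]\\
2 & [1,3] & [2,3] & [2,4]\\
3 & [3,3] & [3,4] & [4,4]
\end{array}
$$
and increasing $m$ by $2$ translates an interval by $2$. We read off three facts.
\begin{itemize}
\item Two parts of equal size are nested, unless their colours are $a$ and $d$.
\item The parts $(m+1)_x$ and $m_y$ are nested exactly when $(x,y)$ is one of $(a,a)$, $(a,c)$, $(a,d)$, $(c,d)$, $(d,d)$, that is, when $C(x,y)=2$.
\item Parts whose sizes differ by at least $2$ are not nested.
\end{itemize}
So two parts $m_x\geq m'_y$ fail to be nested exactly when $m-m'\geq C(x,y)$. Moreover $C(x,y)+C(y,z)\geq 2$ for all colours $x,y,z$. The conditions on consecutive parts therefore imply the conditions on all pairs. Hence the Capparelli partitions are the antichains, that is, the partitions with $w_1\leq 1$.

Prescribing $\ell$ and $s$ is the same as prescribing the content $(\ell+s,\ell-s)$. Let $C_{\ell,s}(q)$ be the generating function for the Capparelli partitions in the corollary. Adding the cases $k=0$ and $k=1$ of Theorem~\ref{th:main}, with $h=1$, shows that $C_{\ell,s}(q)$ is symmetric and unimodal about $\ell(N+1)/2$.

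Let $P_{\ell,s}(q)$ be the corresponding generating function for Primc partitions. Let $B_j(q)$ be the generating function for ordinary partitions into $j$ parts, each at most $N$. Setting $a=zt$, $c=z$ and $d=z/t$ in Theorem~\ref{th:dousse}, and extracting the coefficient of $z^\ell t^s$, gives
$$P_{\ell,s}(q)=\sum_{j=0}^{\ell}B_j(q)\,C_{\ell-j,s}(q).$$
By Theorem~\ref{th:sylvester}, $B_j(q)$ is symmetric and unimodal about $j(N+1)/2$. By the Clebsch--Gordan formula, a product of symmetric unimodal polynomials is symmetric and unimodal, and the centres add. Every summand therefore has this property about $\ell(N+1)/2$, and so does the sum. \qed

\section{Discussion on arc algebras}
\label{sec:discussion}

For $h=1$, the equations \eqref{eq:derivatives} have an algebraic meaning. Let $\mathcal{A}$ be the quotient of the symmetric algebra of $S^2\C^r$ by the $(k+1)$-st powers of all elements of rank one. Then $F_{1,k}$ is the graded dual of the arc algebra of $\mathcal{A}$, with the derivatives of order at least $N$ of the generators set to zero.

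When $r=2n$, the algebra $\mathcal{A}$ is the $C_2$-algebra of the vertex algebra $L_k(\mathfrak{sp}_{2n})$. This vertex algebra is \emph{classically free}: its associated graded algebra is the arc algebra of $\mathcal{A}$. We refer to \cite{Kanade} for this result of Linshaw and Song, and for a survey of the known cases.

The definition of $F_{1,k}$ makes sense for any simple Lie algebra, with the matrices $uu^T$ replaced by the minimal nilpotent elements. The group $SL_2$ still acts. What is special to our setting is Lemma~\ref{lem:lower}, which exhausts the space by products of minors. We have no substitute for it for $\mathfrak{so}_n$, and we do not decide whether $L_k(\mathfrak{so}_n)$ is classically free for all $n$ and $k$.

The choice of grading matters in Theorem~\ref{th:main}. Suppose that one gives the part $[p,p']$ its principal weight $p+p'-1$ and does not fix the content. For $r=2$ and $N=3$, the partitions with one part then have generating function
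$$q+q^2+2q^3+q^4+2q^5+q^6+q^7,$$
which is not unimodal.

Finally, Theorem~\ref{th:main} fixes one Greene invariant at a time. One may ask whether it still holds when the whole sequence $(w_1,w_2,\dots)$ is fixed. Our proof does not give this, because the decomposition provided by Theorem~\ref{th:greene} depends on $h$.

\end{document}
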